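\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cu}{\mathcal{C}u}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nv}{Nerve}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
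\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Comparison of Hilbert C$^*$-modules]{The comparison of Hilbert C$^*$-modules over spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider embedding, isomorphism and Cuntz comparison of Hilbert $C(X)$-modules, without assuming that $\dim X\leq 3$ or that the fibre dimensions are far apart.
For modules given by semialgebraic data, all three relations are shown to be decidable, in every dimension.
This yields an effective presentation of the Cuntz semigroup of $C(X)$ for every finite complex $X$.
The proof uses an Euler class for modules of varying fibre dimension.
With no semialgebraic hypothesis, this class is the only obstruction to Cuntz comparison when $\dim X\leq 4$, and its refinement in stable cohomotopy is the only obstruction when the fibre dimensions differ by at least $(\dim X-1)/4$.
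Decidability does not survive the passage to recursive subhomogeneous C$^*$-algebras: already in dimension $4$, the positive cone of a finitely generated $K_0$-group can encode any recursively enumerable set.
\end{abstract}

\maketitle

\section{Introduction}

A Hilbert C$^*$-module over $C(X)$ is a family of Hilbert spaces parametrized by $X$, in which the dimension is allowed to jump.
By the work of Coward, Elliott and Ivanescu \cite{CEI}, the countably generated modules make up the Cuntz semigroup $\Cu(C(X))$.
Failures of comparison in these semigroups, over spaces of large dimension, lie behind the exotic simple C$^*$-algebras of Villadsen \cite{Vil} and Toms \cite{Toms1}.
One would therefore like to be able to tell, over any space, whether one module embeds in another, is isomorphic to it, or lies below it in the Cuntz semigroup.

The first two questions go back to Dixmier and Douady \cite{DD} and to Dupr\'e \cite{Dup}.
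Following work of Toms \cite{Toms2} and Robert \cite{Rob}, Robert and Tikuisis \cite{RT} proved that an embedding always exists when the fibre dimensions differ by at least $(\dim X-1)/2$.
They reduced all three questions to questions about vector bundles when $\dim X\leq 3$ or when the fibre dimensions make only large jumps, and they computed $\Cu(C(X))$ for $\dim X\leq 3$.
They also showed that this reduction breaks down over $S^4$, where the gluing between the pieces of constant dimension begins to matter.
We know of no earlier determination of $\Cu(C(X))$ for a space of dimension $4$ or more.
A closed formula for all $X$ is not to be expected, since the vector bundles over spheres already involve the unstable homotopy groups of the unitary groups.

Our main result, Theorem \ref{main}, answers the three questions algorithmically in every dimension.
Let $M_a$ denote the module generated by the columns of a positive matrix function $a$.
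If $X$, $a$ and $b$ are semialgebraic (for instance, if $X$ is a finite complex and $a,b$ are piecewise polynomial), then
\[
a\precsim b \iff M_a\hookrightarrow M_b, \qquad\qquad a\sim b\iff M_a\cong M_b,
\]
and there is an algorithm that decides whether these relations hold.
Every element of $\Cu(C(X))$ is a supremum of semialgebraic classes, so in Corollary \ref{presentation} we obtain an effective presentation of the whole Cuntz semigroup.
We give no bound on the running time.

The algorithm exists because the problem is linear up to finite errors.
Its linear part is a single \v Cech cohomology class $e_\eps(a,b)$, defined for all continuous $a,b$ and all $\eps>0$ by restricting a Thom class to a space built from the eigenvectors of $a$ and the kernel of $b$.
In Theorem \ref{euler} we show, for every compact metrizable space $X$ of dimension at most $4$, that
\[
a\precsim b\iff e_\eps(a,b)=0\ \text{ for all }\eps>0.
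\]
This is false in dimension $5$.
However, if $e_\eps(a,b)$ is replaced by its analogue in stable cohomotopy, the equivalence holds in all dimensions provided that
\[
\rank b\geq \rank a+\frac{\dim X-1}{4},
\]
which is half of the gap at which comparison becomes automatic.

Much of the interest in commutative algebras comes from subhomogeneous ones, and the embedding theorem of \cite{RT} does extend to them.
Our main result does not.
In Theorem \ref{undecidable} we construct, for any recursively enumerable set $\Lambda\subseteq\Z$, a recursive subhomogeneous algebra $A$ and classes $g,h\in K_0(A)$ such that
\[
\Lambda=\{k\in\Z\mid g+kh\geq 0\}.
\]
The algebra is glued from finitely many semialgebraic pieces of dimension at most $4$, with matrix size at most $3$.
For a suitable $\Lambda$, not even the comparison of projections over $A$ is decidable.
Non-computable $K$-groups were found in \cite{EGMM} by means of an infinite direct sum; here $K_0(A)$ is free of finite rank and only the order is complicated.

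Several ideas are borrowed from topology.
For vector bundles, the replacement of monomorphisms by equivariant maps of sphere bundles is due to Haefliger and Hirsch \cite{HH}, and the resulting obstruction theory was developed in \cite{Crabb} and \cite{Kos}.
The diagrams of Section \ref{sec-decide} are akin to the description of stratified vector bundles in \cite{AFR}.
The principle that a rationally linear homotopy problem should be decidable comes from Manin and Weinberger \cite{MW} and Manin \cite{Manin}, following Brown \cite{Brown}.
Manin's theorem concerns a single simply connected target, and he shows that its naive fibrewise version is false; the algorithm for diagrams in \cite{FV} works in the stable range.
Our targets vary from point to point, need not be simply connected, and lie outside the stable range, so we give a separate argument.
Finally, the encoding of Diophantine equations by Whitehead products is taken from \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKMVW}.

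Section \ref{sec-prelim} turns comparison into the problem of finding a section, and proves that isomorphism of modules is the same as homotopy with constant fibre dimensions.
The Euler classes are the subject of Section \ref{sec-euler}.
The algorithm and the presentation of $\Cu(C(X))$ occupy Section \ref{sec-decide}, and the subhomogeneous algebras are built in Section \ref{sec-rsh}.
Section \ref{sec-remarks} treats modules of unbounded dimension and gives two examples.

\section{Preliminaries on modules and sections}\label{sec-prelim}

\subsection{Comparison as the existence of a section}
Unless we say otherwise, $X$ is a compact metrizable space, and $\dim X$ is its covering dimension.
We write $\Mat_n$ for the complex $n\times n$ matrices.
For $a\in C(X,\Mat_n)^+$, put $M_a=\overline{aC(X)^n}$.
We use the following facts from \cite[Section 2.1]{RT}.
First,
\begin{equation}\label{range}
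M_a=\{m\in C(X)^n\mid m(x)\in\ran a(x)\text{ for all }x\in X\}.
\end{equation}
Second, $M_a\cong M_b$ if and only if there is $s\in C(X,\Mat_n)$ with $s^*s=a$ and $M_{ss^*}=M_b$.

We write $a\precsim b$ if $a$ is a norm limit of elements $S^*bS$, and $a\sim b$ if $a\precsim b\precsim a$.
This is the Cuntz comparison of $M_a$ with $M_b$ \cite{CEI}.
It holds whenever $M_a$ embeds in $M_b$, and it holds if and only if $(a-\eps)_+\precsim b$ for all $\eps>0$.

By a \emph{pair} on a space $X$ we mean two continuous functions $b,c\colon X\to\Mat_n^+$.
To a pair we attach the notation
\[
E_x=\ker c(x),\qquad K_x=\ker b(x),\qquad i(x)=\dim E_x,\qquad j(x)=\rank b(x),
\]
and the open set
\[
\Omega=\{(x,S)\in X\times\Mat_n\mid S^*b(x)S+c(x)\text{ is invertible}\}.
\]
Thus $(x,S)\in\Omega$ exactly when $b(x)S$ is injective on $E_x$.
A \emph{section} of the pair over $Y\subseteq X$ is a continuous map $Y\to\Mat_n$ whose graph lies in $\Omega$.
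The space of sections over $Y$ is denoted by $\Gamma(Y)$.

Given $a\in C(X,\Mat_n)^+$ and $\eps>0$, put $c_\eps=(\eps-a)_+$.
The kernel $E^\eps_x$ of $c_\eps(x)$ is the spectral subspace of $a(x)$ for $[\eps,\infty)$.

\begin{lemma}\label{cuntz-section}
We have $a\precsim b$ if and only if the pair $(b,c_\eps)$ has a section over $X$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Since $a+c_\eps\geq\eps$, any $S$ with $\|S^*bS-a\|<\eps$ is a section.
Conversely, a section satisfies $S^*bS+c_\eps\geq\delta$ for some $\delta>0$.
The element $h=(a-\eps)_+^{1/2}$ annihilates $c_\eps$, so $\delta(a-\eps)_+\leq hS^*bSh\precsim b$.
\end{proof}

\begin{lemma}\label{embedding-section}
Suppose that for some $\eps_0>0$ the pair $(x,t)\mapsto(b(x),c_t(x))$ has a section over $X\times(0,\eps_0]$.
Then $M_a$ embeds in $M_b$.
If also $\rank a=\rank b$, then $M_a\cong M_b$.
\end{lemma}

\begin{proof}
Let $(S_t)$ be the section, and put $T_t=bS_t$ and $\eps_k=2^{-k}\eps_0$.
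Let $G$ be the group of invertible $g\in C(X,\Mat_n)$ such that $g(x)$ preserves $\ran b(x)$ for all $x$.

Fix $k$.
For $t\in[\eps_{k+1},\eps_k]$, the map $T_t(x)$ is injective on $E_x^{\eps_k}\subseteq E_x^t$.
Hence $L_t=(T_t^*T_t+c_{\eps_k})^{-1}T_t^*$ is defined, and $L_tT_t$ is the identity on each $E_x^{\eps_k}$.
If $t'$ is close to $t$, then $g=1+(T_{t'}-T_t)L_t$ belongs to $G$, and $gT_t=T_{t'}$ on each $E_x^{\eps_k}$.
Subdividing the interval, we obtain $g_k\in G$ with $g_kT_{\eps_{k+1}}=T_{\eps_k}$ on each $E_x^{\eps_k}$.

Put $T^{(k)}=g_0\cdots g_{k-1}T_{\eps_k}$.
Then $T^{(k)}(x)$ maps $E_x^{\eps_k}$ injectively into $\ran b(x)$, and agrees there with $T^{(k+1)}(x)$.
Choose summable $\delta_l>0$ for which
\[
s=\sum_l\delta_lT^{(l)}(a-\eps_l)_+
\]
converges in norm.
Given $x$, take $k$ so large that $E_x^{\eps_k}=\ran a(x)$.
Then $s(x)=T^{(k)}(x)\sum_l\delta_l(a(x)-\eps_l)_+$, so $\ker s(x)=\ker a(x)$ and $\ran s(x)\subseteq\ran b(x)$.
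By \eqref{range}, $M_a=M_{s^*s}\cong M_{ss^*}\subseteq M_b$, and the inclusion is an equality if the ranks agree.
\end{proof}

\subsection{Flexible sheaves}
In homotopy-theoretic statements, a topological space is identified with its singular complex.
A map is \emph{$m$-connected} if all of its homotopy fibres are $(m-1)$-connected, where $(-1)$-connected means nonempty.
The following terminology is adapted from \cite{Gromov}.

\begin{defn}\label{flexible}
A flexible sheaf on $X$ is a contravariant functor $\cF$ from the closed subsets of $X$ to Kan complexes such that
\begin{enumerate}
\item $\cF(\emptyset)$ is a point and $\cF(Y\cup Y')=\cF(Y)\times_{\cF(Y\cap Y')}\cF(Y')$;
\item all restriction maps are Kan fibrations;
\item for $Y'\subseteq Y$, the map $\colim_V\cF(Y\cap V)\to\cF(Y')$ is a weak equivalence, where $V$ runs over the closed neighbourhoods of $Y'$.
\end{enumerate}
We write $\cF_x$ for $\cF(\{x\})$.
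\end{defn}

Flexibility is preserved by sequential colimits, and by direct images under continuous maps of compact spaces.

\begin{lemma}\label{examples}
Let $p\colon Z\to X$ be a continuous map with $Z$ compact metrizable, let $Z_0\subseteq Z$ be closed, and let $f_0\colon Z_0\to R$ be continuous.
The following functors of $Y$ are flexible sheaves.

(i) The space $\Gamma(Y)$ of sections of a pair.

(ii) The space of maps $p^{-1}(Y)\to R$ that agree with $f_0$ on $Z_0$, if $R$ is a CW complex.

(iii) The space of equivariant maps as in (ii), if the circle group $\T$ acts on $(Z,Z_0)$ over $X$, $R$ is the unit sphere of a finite dimensional orthogonal representation, and $f_0$ is equivariant.
\end{lemma}

\begin{proof}
In case (i) take $Z=X$ and $Z_0=\emptyset$; in case (iii) take all sets and cut-off functions invariant.
Axiom (1) is clear.
A map of the allowed kind on a closed subset of $p^{-1}(Y)\times\Delta^q$ extends to one on a neighbourhood.
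In (i) this follows from Tietze's theorem and the openness of $\Omega$.
In (ii) the image lies in a finite complex, which is an absolute neighbourhood retract.
In (iii) we extend, average over $\T$ and normalize.
By compactness, the map in axiom (3) therefore has the lifting property for $\partial\Delta^q\subseteq\Delta^q$.

For axiom (2), identify a horn inclusion with $\Delta^{q-1}\times\{0\}\subseteq\Delta^{q-1}\times[0,1]$.
We are given $f(z,y,t)$, for $z\in p^{-1}(Y)$, whenever $t=0$ or $z\in p^{-1}(Y')\cup Z_0$.
Extend $f$ to a neighbourhood.
If $\lambda\colon p^{-1}(Y)\to[0,1]$ equals $1$ on $p^{-1}(Y')\cup Z_0$ and is supported close enough to that set, then $f(z,y,\lambda(z)t)$ is the required extension.
\end{proof}

The next lemma is a form of a well-known principle (cf.\ \cite[Section 7.2.3]{HTT}).

\begin{lemma}\label{local-global}
Let $\phi\colon\cF\to\cG$ be a map of flexible sheaves such that $\phi_x$ is $m$-connected for all $x$.
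If $Y$ is closed and $\dim Y\leq d\leq m$, then $\cF(Y)\to\cG(Y)$ is $(m-d)$-connected.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $Y=\emptyset$ being trivial.
Suppose we are given $\partial\Delta^q\to\cF(Y)$, with $q\leq m-d$, and a filling of its image in $\cG(Y)$.
For closed $Z\subseteq Y$, the map $\phi$ sends the space of fillings in $\cF(Z)$ to the space of fillings in $\cG(Z)$.
Let $\cH(Z)$ be the homotopy fibre of this map over the given filling, formed with paths in the usual way.
The axioms of Definition \ref{flexible} pass to spaces of fillings and to homotopy fibres.
So $\cH$ is a flexible sheaf on $Y$, and each $\cH_x$ is $(d-1)$-connected.
We must show that $\cH(Y)\neq\emptyset$.

By axiom (3), and since covering dimension and inductive dimension agree on $Y$, there is an open cover $U_1,\dots,U_r$ of $Y$ with $\cH(\overline{U_l})\neq\emptyset$ and $\dim\partial U_l\leq d-1$.
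The closed sets $Y_l=\overline{U_l}\setminus(U_1\cup\dots\cup U_{l-1})$ cover $Y$, and $Z_l=Y_l\cap(Y_1\cup\dots\cup Y_{l-1})$ has dimension at most $d-1$.
The inductive hypothesis, applied to the map from $\cH$ to a point, shows that $\cH(Z_l)$ is connected.
By axioms (2) and (1), any vertex of $\cH(Y_1\cup\dots\cup Y_{l-1})$ therefore extends over $Y_l$.
\end{proof}

\subsection{Homotopies with constant fibre dimensions}

\begin{lemma}\label{homotopy}
Let $\dim X<\infty$, and let $\cF$ be a flexible sheaf on $X\times[0,1]$ such that $\cF(\{x\}\times[0,1])\to\cF_{(x,0)}$ is a weak equivalence for all $x$.
Then, for closed $Y\subseteq X$,
\[
\cF(X\times[0,1])\to\cF(Y\times[0,1]\cup X\times\{0\})
\]
is a trivial fibration, and in particular is surjective.
The hypothesis holds for the sections of a pair on $X\times[0,1]$ for which $i(x,t)$ and $j(x,t)$ do not depend on $t$.
\end{lemma}

\begin{proof}
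By Lemma \ref{local-global}, applied to direct images on $X$, the map $\cF(Z\times[0,1])\to\cF(Z\times\{0\})$ is a trivial fibration for all closed $Z$.
The case $Z=Y$ and axiom (1) show that $\cF(Y\times[0,1]\cup X\times\{0\})\to\cF(X\times\{0\})$ is a weak equivalence.
The first assertion now follows from the case $Z=X$.

For the second, fix $x$ and choose paths of unitaries with $u_tE_{(x,0)}=E_{(x,t)}$ and $v_tK_{(x,0)}=K_{(x,t)}$.
Then $S\mapsto v_tSu_t^*$ trivializes $\Omega$ over $\{x\}\times[0,1]$.
\end{proof}

As a first consequence, the homotopy classification of vector bundles extends to modules of varying dimension.
For modules with two fibre dimensions, results of this kind are due to Dupr\'e \cite{Dup}.

\begin{thm}
Let $\dim X<\infty$ and $a,b\in C(X,\Mat_n)^+$.
Then $M_a\cong M_b$ if and only if $a\oplus0$ and $b\oplus 0$ are joined by a path $(b_t)$ in $C(X,\Mat_{2n})^+$ such that $\rank b_t(x)$ does not depend on $t$.
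\end{thm}

\begin{proof}
Given the path, consider the pair $(b_t(x),(\eps-b_0(x))_+)$ at the points $(x,\eps,t)$ of $X\times(0,1]\times[0,1]$.
The identity matrix is a section where $t=0$.
Lemma \ref{homotopy} extends it successively over the sets $X\times[2^{-k},1]\times[0,1]$.
Restrict to $t=1$ and apply Lemma \ref{embedding-section}.

Conversely, let $s^*s=a$ and $M_{ss^*}=M_b$.
Let $z_t$ be the column with entries $(\cos t)|s|$ and $(\sin t)s$.
Since $z_t^*z_t=a$, the path $z_tz_t^*$ from $a\oplus0$ to $0\oplus ss^*$ preserves ranks.
Continue with a rotation to $ss^*\oplus0$ and the line segment to $b\oplus0$.
\end{proof}

\section{An Euler class for the comparison of two Hilbert modules}\label{sec-euler}

The ranges of a positive matrix function $b$ do not form a closed subset of $X\times\C^n$, but its kernels do.
We exploit this to define an Euler class without any assumption on the ranks.

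Regard $S^{2n}$ as $\C^n\cup\{\infty\}$, and let $\T$ act by scalar multiplication on both factors of $S^{2n-1}\times S^{2n}$.
The quotient $Q$ is the fibrewise one-point compactification of the bundle $L^*\otimes\C^n$ over $\C P^{n-1}$, where $L$ is the tautological line bundle.
For a pair $(b,c)$ on $X$, consider the compact spaces
\[
\widetilde W=\{(x,\xi,\eta)\in X\times S^{2n-1}\times S^{2n}\mid \xi\in E_x,\ \eta\in K_x\cup\{\infty\}\},\qquad W=\widetilde W/\T.
\]
A subscript $\infty$ denotes the subset on which $\eta=\infty$.

\begin{defn}
The Euler class $e\in\check H^{2n}(W,W_\infty;\Z)$ of the pair is the pull-back of the Thom class $\tau\in H^{2n}(Q,Q_\infty;\Z)$.
The stable Euler class $\gamma$ is the class of the map $\iota(x,\xi,\eta)=\eta$ in
\[
\colim_r\,[\Sigma^r(\widetilde W/\widetilde W_\infty),\Sigma^rS^{2n}]^{\T},
\]
where the brackets denote pointed equivariant homotopy classes.
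For the pair $(b,(\eps-a)_+)$ these classes are written $e_\eps(a,b)$ and $\gamma_\eps(a,b)$.
\end{defn}

When $a$ and $b$ are projections and $\eps\leq1$, the Thom isomorphism identifies $e_\eps(a,b)$ with the usual Euler class of $L^*\otimes\ran b$ over the projective bundle of $\ran a$.

Let $R$ be a model of $K(\Z,2n)$ that is both a CW complex and a topological abelian group, and represent $\tau$ by a map $\theta\colon(Q,Q_\infty)\to(R,0)$.
For closed $Y\subseteq X$, let $\cB(Y)$ be the simplicial abelian group of maps $(W|_Y,W_\infty|_Y)\to(R,0)$.
Then
\[
\pi_q\cB(Y)=\check H^{2n-q}(W|_Y,W_\infty|_Y;\Z),
\]
and $\theta$ determines a vertex of $\cB(Y)$.
Let $\cN(Y)$ be the space of paths from $\theta$ to $0$ in $\cB(Y)$.
Let $\cN^s(Y)$ be the colimit over $r$ of the spaces of pointed equivariant null-homotopies of $\Sigma^r\iota$ over $Y$.
By Lemma \ref{examples}, $\cB$, $\cN$ and $\cN^s$ are flexible sheaves.
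By construction,
\begin{equation}\label{vanishing}
e=0\iff\cN(X)\neq\emptyset,\qquad\qquad\gamma=0\iff\cN^s(X)\neq\emptyset.
\end{equation}

A section $S$ gives a null-homotopy of $\iota$, namely
\begin{equation}\label{push}
(x,\xi,\eta)\mapsto\eta+\lambda S(x)\xi,\qquad 0\leq\lambda\leq\infty.
\end{equation}
To see that it is continuous, note that $|b(x)(\eta+\lambda S(x)\xi)|=\lambda|b(x)S(x)\xi|\geq\delta\lambda$ for some $\delta>0$, by compactness.
Since also $|\eta+\lambda S(x)\xi|\geq|\eta|-\lambda\|S\|$, the right side of \eqref{push} tends to $\infty$ with $|\eta|+\lambda$.
This holds uniformly on compact families of sections.
Composing with $\theta$, or suspending, we obtain maps of sheaves
\[
\alpha\colon\Gamma\to\cN,\qquad\qquad\alpha^s\colon\Gamma\to\cN^s.
\]

\begin{lemma}\label{fibres}
Let $x\in X$, and put $i=i(x)$, $j=j(x)$ and $k=j-i$.

(i) If $k<0$, then $\Gamma_x$ and $\cN_x$ are empty.

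(ii) If $k\geq0$, then $\pi_q\cB_x$ is $\Z$ for $q=2m$ with $k<m\leq j$, and is $0$ otherwise.
The map $\alpha_x$ is $\max(4,2k+2)$-connected, and its homotopy fibre has finite homotopy groups.

(iii) If $k\geq0$, then $\alpha^s_x$ is $(4k+1)$-connected.
\end{lemma}

\begin{proof}
If $i=0$ then all the spaces are contractible, so assume $i\geq1$.
Write $E=E_x$, $K=K_x$ and $F=K^\perp$.
The part of $W\setminus W_\infty$ over $x$ is the total space of $L^*\otimes K$ over the projective space $P(E)$.
Since $L^*\otimes\C^n=(L^*\otimes K)\oplus(L^*\otimes F)$, the Thom isomorphism gives
\[
\pi_q\cB_x=H^{2j-q}(P(E)),\qquad H^*(P(E))=\Z[u]/(u^i),\qquad u=c_1(L^*),
\]
and takes the class of $\theta$ to $u^j$.
This proves (i) and the first assertion of (ii).

Now let $k\geq0$.
The space $\Gamma_x$ deformation retracts onto the space $V$ of isometries $E\to F$, extended by zero on $E^\perp$.
Fixing one isometry, identify $E$ with $\C^i\subseteq\C^j=F$, so that $V=U(j)/U(k)$.

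(ii) Let $f\colon S^{2m-1}\to V$, with $k<m\leq j$.
The null-homotopies $\alpha(f(y))$ assemble into a map $\R^{2m}\cup\{\infty\}\to\cB_x$, which represents $\alpha_*[f]$ in $\pi_{2m-1}\cN_x\cong\pi_{2m}\cB_x$.
By \eqref{push} and the multiplicativity of Thom classes, the corresponding element of $H_c^{2j}(\R^{2m}\times P(E))$ is the pull-back of the Thom class of $L^*\otimes F$ under
\[
(\lambda y,[\xi])\mapsto[\xi,\lambda f(y)\xi].
\]
In other words, it is the Euler class of $L^*\otimes F$ over $D^{2m}\times P(E)$, relative to the nonvanishing section that $f$ defines on the boundary.

Suppose that $f$ comes from a generator $g$ of $\pi_{2m-1}U(j)=\Z$, and let $F_g$ be the bundle over $S^{2m}$ clutched by $g$.
The section just mentioned extends without zeros to $L^*\otimes F_g$ over the second hemisphere, where it is given by the inclusion $E\subseteq F$.
So the image of our class under the injection $H_c^{2j}(\R^{2m}\times P(E))\to H^{2j}(S^{2m}\times P(E))$ is
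\[
c_j(L^*\otimes F_g)=c_m(F_g)u^{j-m}.
\]
By Bott's theorem \cite{Bott}, $c_m(F_g)$ is $(m-1)!$ times a generator.
Hence the composite
\begin{equation}\label{bott}
\Z=\pi_{2m-1}U(j)\to\pi_{2m-1}V\to\pi_{2m-1}\cN_x=\Z
\end{equation}
is multiplication by $\pm(m-1)!$.
The homotopy groups of $V$ are finitely generated, of rank one in these degrees and finite in all others.
So $\alpha_x$ has finite kernel and cokernel on each homotopy group.

If $k=0$, then $V=U(j)$ and \eqref{bott} shows that $\alpha_x$ is bijective on $\pi_q$ for $q\leq3$, while $\pi_4\cN_x=0$.
If $k\geq1$, both spaces are $2k$-connected and $\pi_{2k+1}V=\Z$.
For $m=k+1$, the first map in \eqref{bott} has cokernel $\pi_{2k}U(k)=\Z/k!$ (see \cite{Bott}), so the second is bijective.
As $\pi_{2k+2}\cN_x=0$, the map $\alpha_x$ is $(2k+2)$-connected.

(iii) Write $S(\,\cdot\,)$ for unit spheres and $S^K,S^F$ for one-point compactifications.
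Let $\Pi_r$ be the space of paths from the inclusion to the constant map in $\Map_*(\Sigma^rS^K,\Sigma^rS^K\wedge S^F)$.
Then $\alpha_x^s$ is the colimit of the composites
\[
V\to\Map^{\T}(S(E),S(F))\to\Map^{\T}(S(E),\Pi_r).
\]
The second arrow is induced by the map $S(F)\to\Pi_r$ that sends a vector to its meridian in $S^F$ and then suspends.
This map is $(4j-3)$-connected, by Freudenthal's theorem.
As $\T$ acts freely on $S(E)$, with orbit space of dimension $2i-2$, the second arrow is $(4j-2i-1)$-connected, and $4j-2i-1\geq4k+1$.

We show that the first arrow is $(4k+1)$-connected by induction on $i$, with $j$ fixed.
For $i=1$ it is a homeomorphism.
For $i>1$, restriction to $\C^{i-1}$ gives a map of fibrations that is $(4k+5)$-connected on the bases.
On the fibres it sends $w\in S(F\ominus\C^{i-1})=S^{2k+1}$ to the map
\[
D^{2i-2}\to S^{2j-1},\qquad z\mapsto z+(1-|z|^2)^{1/2}w,
\]
whose boundary values are fixed.
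Up to homotopy equivalence this is the suspension map $S^{2k+1}\to\Map_*(S^{2i-2},S^{2j-1})$, which is $(4k+1)$-connected.
\end{proof}

\begin{thm}\label{euler}
Let $X$ be a finite dimensional compact metrizable space, and let $a,b\in C(X,\Mat_n)^+$.

(i) Suppose that $\dim X\leq4$, or that $\rank b\geq\rank a+(\dim X-2)/2$.
Then $a\precsim b$ if and only if $e_\eps(a,b)=0$ for all $\eps>0$.

(ii) Suppose that $\rank b\geq\rank a+(\dim X-1)/4$.
Then $a\precsim b$ if and only if $\gamma_\eps(a,b)=0$ for all $\eps>0$.

More precisely, for each $\eps$, the class in question vanishes if and only if the pair $(b,c_\eps)$ has a section over $X$.
\end{thm}

\begin{proof}
For the pair $(b,c_\eps)$ we have $j-i\geq\rank b-\rank a$.
By Lemma \ref{fibres}, the maps $\alpha_x$ in case (i), and $\alpha^s_x$ in case (ii), are $(\dim X)$-connected.
By Lemma \ref{local-global}, the map $\Gamma(X)\to\cN(X)$, respectively $\Gamma(X)\to\cN^s(X)$, is surjective on components.
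Now use \eqref{vanishing} and Lemma \ref{cuntz-section}.
\end{proof}

\section{Deciding comparison in every dimension}\label{sec-decide}

Outside the range of Theorem \ref{euler} there are further obstructions, but by Lemma \ref{fibres} (ii) they come from finite homotopy groups.
We shall deduce that the absence of a section can always be certified by a finite calculation.
The presence of a section can be certified by exhibiting one.
An algorithm results from searching for both kinds of certificate at once, as in the solution of the word problem for finitely presented residually finite groups.

\subsection{The diagram of a triangulated pair}\label{sec-diagram}
In this subsection and the next, $X$ is a finite simplicial complex of dimension $d$, and $(b,c)$ is a pair on $X$ such that $i$ and $j$ are constant on each open simplex and $i\leq j$.

Let $P$ be the set of closed simplices of $X$, ordered by inclusion.
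A \emph{diagram} is a covariant functor from $P$ to spaces.
We use \cite{BK} for homotopy limits and colimits.
If $Y$ is a diagram of Kan complexes, a vertex of $\holim Y$ is a natural family of simplicial maps
\begin{equation}\label{vertex}
\Nv(P_{\leq\sigma})\to Y_\sigma\qquad(\sigma\in P).
\end{equation}
The nerves here have dimension at most $d$.
We call $Y$ \emph{fibrant} if each map $Y_\sigma\to\lim_{\rho>\sigma}Y_\rho$ is a Kan fibration.
In that case $\lim Y\simeq\holim Y$.

Let $x_\sigma$ be the barycentre of $\sigma$.
Let $D_\sigma=|\Nv(P_{\geq\sigma})|$ be its dual cone in the barycentric subdivision; it is the cone with vertex $x_\sigma$ on $\partial D_\sigma=\bigcup_{\rho>\sigma}D_\rho$.
A flexible sheaf $\cF$ gives a diagram $\cF_\sigma=\cF(D_\sigma)$, which we denote by the same letter.
By axiom (1), $\lim_{\rho>\sigma}\cF_\rho=\cF(\partial D_\sigma)$ and $\lim\cF=\cF(X)$.
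So this diagram is fibrant, and
\begin{equation}\label{global}
\cF(X)\simeq\holim\cF.
\end{equation}

\begin{lemma}\label{cones}
For $\cF=\Gamma$, $\cB$ or $\cN$, the restriction $\cF_\sigma\to\cF_{x_\sigma}$ is a weak equivalence.
\end{lemma}

\begin{proof}
It suffices to treat $\Gamma$ and $\cB$.
For $y\in\partial D_\sigma$, the points $(1-t)x_\sigma+ty$ with $0<t\leq1$ lie in a single open simplex.
Thus Lemma \ref{homotopy} applies to $\Gamma$ on each collar $\partial D_\sigma\times[t,1]$.
It applies to $\cB$ as well, since the unitaries in its proof also trivialize $(W,W_\infty)$ along each segment.
By axiom (1), restriction from $D_\sigma$ to the smaller cone $(1-t)x_\sigma+tD_\sigma$ is a weak equivalence.
Let $t\to0$ and use axiom (3).
\end{proof}

\begin{lemma}\label{model}
Let $\Omega_\sigma$ be the part of $\Omega$ over the closed simplex $\sigma$.
The diagrams $\sigma\mapsto\Omega_\sigma$ and $\Gamma$ are weakly equivalent.
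\end{lemma}

\begin{proof}
Let $H_\sigma$ be the homotopy colimit of $(\Gamma_\rho)_{\rho\leq\sigma}$.
Since $D_\rho\cap\sigma$ is the realization of the interval $[\rho,\sigma]$ in $P$, the standard model of $H_\sigma$ is glued from the products $(D_\rho\cap\sigma)\times\Gamma_\rho$.
There are natural maps
\[
\Gamma_\sigma\leftarrow H_\sigma\to\Omega_\sigma,
\]
which send $(x,S)$ to $S|_{D_\sigma}$ and to $(x,S(x))$.
The first is a weak equivalence because $\sigma$ is the largest index, and $S\mapsto(x_\sigma,S)$ is a section of it.
By Lemma \ref{cones}, it remains to see that the inclusion of the fibre over $x_\sigma$ into $\Omega_\sigma$ is a weak equivalence.
Being open in $\sigma\times\Mat_n$, the set $\Omega_\sigma$ is a manifold with boundary, and so is homotopy equivalent to its interior.
The interior is the part of $\Omega$ over the open simplex.
This is a fibre bundle over a contractible base, as $i$ and $j$ are constant there.
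\end{proof}

\subsection{Finite obstructions}
A space is \emph{$\pi$-finite} if it has finitely many components, each with finite homotopy groups of which only finitely many are nonzero.
This class is closed under finite homotopy limits and under the formation of mapping spaces.

We need one fact about profinite completion.
If $q_1,\dots,q_r\geq1$ and $Z$ is $\pi$-finite, then
\begin{equation}\label{profinite}
\colim_m\Map\Big(\prod_lK(\Z/m,q_l),Z\Big)\simeq\Map\Big(\prod_lK(\Z,q_l),Z\Big),
\end{equation}
where the positive integers $m$ are ordered by divisibility; see \cite[\S\S4, 6]{AM} or \cite[\S3]{Sul}.
(The Postnikov tower of $Z$ reduces this to the corresponding statement for cohomology with finite local coefficients.)

\begin{prop}\label{finite}
If $\Gamma(X)=\emptyset$, then there are a diagram $Y$ of $\pi$-finite spaces with $\holim Y=\emptyset$ and a map $\Gamma\to Y$ in the homotopy category of diagrams.
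\end{prop}

\begin{proof}
We work in the $\infty$-category of diagrams, so all pull-backs and mapping spaces are derived.

\emph{Step 1.}
We reduce the linear problem modulo $m$.
Regard $\cB$ as a diagram of chain complexes, and let $\cB/m$ be the mapping cone of multiplication by $m$.
There are compatible maps $\cB\to\cB/tm\to\cB/m$.
Let $\cN/m$ be the diagram of paths from $\theta$ to $0$ in $\cB/m$.
By Lemmas \ref{cones} and \ref{fibres} (ii), each complex $\cB_\sigma$ is equivalent to a finite sum of copies of $\Z$ in positive even degrees.
Hence the system of maps $\cN_\sigma\to(\cN/m)_\sigma$ has the form $\prod K(\Z,q_l)\to\prod K(\Z/m,q_l)$.
In particular, $\cN_\sigma$ is connected and $(\cN/m)_\sigma$ is $\pi$-finite.

Let $C$ be the derived limit over $P$ of the chain complexes $\cB_\sigma$.
Its homology groups are finitely generated, because $P$ is finite.
For $q\geq0$ we have $\pi_q\holim\cB=H_q(C)$ and an exact sequence
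\begin{equation}\label{uct}
0\to H_q(C)/mH_q(C)\to\pi_q\holim(\cB/m)\to H_{q-1}(C)[m]\to0,
\end{equation}
where $[m]$ denotes the $m$-torsion.
On the last term, the map $\cB/tm\to\cB/m$ induces multiplication by $t$.

If $[\theta]\neq0$ in $H_0(C)$, choose $m$ with $[\theta]\notin mH_0(C)$.
Then $\holim(\cN/m)=\emptyset$ by \eqref{uct}, and we may take $Y=\cN/m$.

Assume from now on that $[\theta]=0$.
A path from $\theta$ to $0$ in $\holim\cB$ identifies $\cN$ and all the $\cN/m$ with the loop diagrams of $\cB$ and $\cB/m$.
Let $t$ be the exponent of the torsion subgroup of $H_0(C)$.
By \eqref{uct} with $q=1$, for every $m$,
\begin{equation}\label{images}
\operatorname{im}\big(\pi_0\holim(\cN/tm)\to\pi_0\holim(\cN/m)\big)
=\operatorname{im}\big(\pi_0\holim\cN\to\pi_0\holim(\cN/m)\big).
\end{equation}

\emph{Step 2.}
We show that the remaining obstructions are periodic.
Take the Moore--Postnikov factorization $\Gamma\to\Gamma'\to\cN$ of $\alpha$ that kills the homotopy groups of the fibres above degree $d$.
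The first map is $(d+1)$-connected at each $\sigma$.
A natural family \eqref{vertex} with values in $\Gamma'$ would therefore lift, cell by cell and up to homotopy, to $\Gamma$.
So $\holim\Gamma'=\emptyset$, by \eqref{global}.
By Lemmas \ref{cones} and \ref{fibres} (ii), the fibres of $\Gamma'\to\cN$ are $\pi$-finite.

Maps of diagrams with $\pi$-finite fibres have a classifying object \cite[Section 6.1.6]{HTT}: each is a pull-back of one such map $\widetilde Z\to Z$.
The diagram represented by $\sigma$ is a point on $P_{\geq\sigma}$ and empty elsewhere, so $Z_\sigma$ is the classifying space of the $P_{\geq\sigma}$-diagrams of $\pi$-finite spaces and their equivalences.
A mapping space of diagrams over a finite poset is a finite homotopy limit of mapping spaces between their values.
So the self-equivalences of such a diagram form a $\pi$-finite space, and each component of $Z_\sigma$ is $\pi$-finite.

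Let $\kappa\colon\cN\to Z$ classify $\Gamma'$.
Replace each $Z_\sigma$ by the component that receives $\cN_\sigma$, and restrict $\widetilde Z$ accordingly.
Now $Z$ and $\widetilde Z$ are diagrams of $\pi$-finite spaces, and $\Gamma'=\cN\times_Z\widetilde Z$.
Since filtered colimits commute with finite homotopy limits, \eqref{profinite} gives
\[
\colim_m\Map(\cN/m,Z)\simeq\Map(\cN,Z).
\]
Thus $\kappa$ factors through $\cN/m$ for some $m$.

\emph{Step 3.}
For this $m$, put $Y=(\cN/tm)\times_Z\widetilde Z$.
It is a diagram of $\pi$-finite spaces, and there are maps $\Gamma\to\Gamma'\to Y$.
A point of $\holim Y$ would give a point of $\holim(\cN/tm)$ whose image in $\holim Z$ lifts to $\holim\widetilde Z$.
By \eqref{images}, some point of $\holim\cN$ would have its image in the same component of $\holim Z$.
That point would lift to $\holim\Gamma'$, which is empty.
Hence $\holim Y=\emptyset$.
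\end{proof}

\subsection{The algorithm}
A set is \emph{semialgebraic} if it is defined by a finite Boolean combination of polynomial inequalities with real algebraic coefficients, and a map is semialgebraic if its graph is.
Such objects are given to an algorithm by their defining formulas.
We use the following results \cite[Chapters 5 and 9]{BCR}, \cite{BPR}.
\begin{itemize}
\item (Tarski--Seidenberg.) Quantifiers over $\R$ can be eliminated effectively. Connected components of semialgebraic sets, and algebraic points in them, can be computed.
\item (Triangulation.) A compact semialgebraic set has a semialgebraic triangulation in which finitely many given semialgebraic subsets are unions of open simplices.
\item (Hardt.) The target of a continuous semialgebraic map has a finite semialgebraic partition such that the map is semialgebraically trivial over each part, compatibly with finitely many given semialgebraic subsets of the source.
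\end{itemize}
The statement that given formulas define such a triangulation or trivialization is first-order, so these objects can be found by exhaustive search.

\begin{prop}\label{decide-section}
There is an algorithm which, given a semialgebraic pair on a compact semialgebraic set $X$, decides whether it has a section over $X$.
\end{prop}

\begin{proof}
If $i>j$ somewhere, there is no section.
Otherwise triangulate $X$ so that we are in the situation of Subsection \ref{sec-diagram}.

We first compute a finite model of $\Gamma$.
Identify $\Mat_n$ semialgebraically with an open ball, and triangulate the product of $X$ with the closed ball so that each $\Omega_\sigma$ is a union of open simplices.
Let $J_\sigma$ be the nerve of the poset of the open simplices in $\Omega_\sigma$.
It is a full subcomplex of the barycentric subdivision, and $\Omega_\sigma$ deformation retracts onto it by shrinking the coordinates of all other vertices.
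By Lemma \ref{model}, the diagram $J$ is weakly equivalent to $\Gamma$.
Each simplex of $\bigcup J_\sigma$ lies in $J_\sigma$ for a smallest $\sigma$, so $J$ is a projectively cofibrant diagram.

Call a \emph{certificate} an integer $r\geq d$, a diagram $Y$ of $r$-coskeletal Kan complexes that are finite in each degree, and a natural simplicial map $J\to Y$, such that no natural family \eqref{vertex} exists.
These data are determined by their parts in degrees at most $r$, and the Kan condition is automatic in degrees above $r+1$.
So the candidates can be enumerated, and each can be tested in finitely many steps.

\medskip
\noindent\textbf{Claim.}\ \ A certificate exists if and only if $\Gamma(X)=\emptyset$.

\begin{proof}[Proof of claim]
By \eqref{global}, a section gives a point of $\holim Y$ for every diagram $Y$ of Kan complexes under $J$.
This rules out a certificate.

Conversely, if $\Gamma(X)=\emptyset$, take $Y$ from Proposition \ref{finite} and make it fibrant.
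We construct a weakly equivalent fibrant subdiagram $Y'$, finite in each degree, by downward induction on $\sigma$.
Once $Y'$ is defined above $\sigma$, the inclusion $\lim_{\rho>\sigma}Y'_\rho\to\lim_{\rho>\sigma}Y_\rho$ is a weak equivalence of $\pi$-finite Kan complexes, and its source is finite in each degree.
Restrict the fibration $Y_\sigma\to\lim_{\rho>\sigma}Y_\rho$ to that source, and let $Y'_\sigma$ be a minimal fibration onto which the restriction deformation retracts.
Its fibres are minimal and $\pi$-finite, hence finite in each degree.
So $Y'_\sigma$ is finite in each degree.

As $J$ is projectively cofibrant, the map $\Gamma\to Y$ is represented by a natural simplicial map $J\to Y'$.
Finally, replace $Y'$ by its $d$-coskeleton.
This is again a diagram of Kan complexes, finite in each degree, and it admits the same families \eqref{vertex}, that is, none.
\end{proof}

The sections form an open subset of $C(X,\Mat_n)$.
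So if there is one, there is one whose entries are polynomials in the real coordinates with Gaussian rational coefficients.
Whether a given polynomial matrix is a section is a first-order question.
Search simultaneously for a polynomial section and for a certificate.
Exactly one of the two searches ends.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a compact semialgebraic set, of any dimension, and let $a,b\in C(X,\Mat_n)^+$ be semialgebraic.

(i) $M_a$ embeds in $M_b$ if and only if $a\precsim b$, and $M_a\cong M_b$ if and only if $a\sim b$.

(ii) There is an algorithm which, given $X$, $a$ and $b$, decides whether these relations hold.

(iii) More generally, let $T$ be semialgebraic, and let $a_t(x)$ and $b_t(x)$ be continuous semialgebraic functions $X\times T\to\Mat_n^+$.
Then $\{t\in T\mid a_t\precsim b_t\}$ is semialgebraic, and a formula for it can be computed.
\end{thm}

\begin{proof}
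We begin with (iii).
The pair $(b_t(x),(\eps-a_t(x))_+)$ on $X\times T\times(0,\infty)$ is semialgebraic, since the positive part of a self-adjoint matrix has a first-order definition.
Apply Hardt's theorem to the projection onto $T\times(0,\infty)$ and to the level sets of $i$ and $j$.
We get a partition of $T\times(0,\infty)$ into finitely many path connected semialgebraic sets $C$.
For each of them we get a homeomorphism of $X\times C$ over $C$ that makes $i$ and $j$ independent of the coordinate in $C$.

Call $(t,\eps)$ good if the pair $(b_t,(\eps-a_t)_+)$ has a section over $X$.
Lemma \ref{homotopy}, applied along paths in $C$, shows that either all the points of $C$ are good or none are.
Proposition \ref{decide-section}, applied at one algebraic point of $C$, tells us which.
By Lemma \ref{cuntz-section}, $a_t\precsim b_t$ if and only if $(t,\eps)$ is good for all $\eps>0$.
Eliminating this quantifier proves (iii).

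For (i), let $T$ be a point and suppose that $a\precsim b$.
One of the sets $C$ contains an interval $(0,\eps_0]$.
By Lemma \ref{homotopy}, a section over $X\times\{\eps_0\}$ extends successively over the sets $X\times[2^{-k}\eps_0,\eps_0]$, and so over $X\times(0,\eps_0]$.
By Lemma \ref{embedding-section}, $M_a$ embeds in $M_b$.
If $a\sim b$ then the ranks agree, and the same lemma gives $M_a\cong M_b$.
The converses hold for all modules.
Part (ii) follows from (i) and (iii).
\end{proof}

\subsection{A presentation of \texorpdfstring{$\Cu(C(X))$}{Cu(C(X))}}
Let $X$ be a compact semialgebraic set, for example a finite simplicial complex.
The classes of the semialgebraic elements of $\bigcup_nC(X,\Mat_n)^+$ form a countable subsemigroup $\Cu_{sa}(X)$ of $\Cu(C(X))$, with addition given by direct sums.
Recall from \cite{CEI} that compact containment $[a]\ll[b]$ holds if and only if $a\precsim(b-\delta)_+$ for some $\delta>0$.

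\begin{cor}\label{presentation}
The relations $=$, $\leq$ and $\ll$ on $\Cu_{sa}(X)$ are decidable, uniformly in $X$.
Taking suprema identifies $\Cu(C(X))$ with the ordered semigroup of $\ll$-increasing sequences in $\Cu_{sa}(X)$.
Here sequences are added termwise, $(s_k)\leq(t_l)$ means that each $s_k$ is below some $t_l$, and two sequences are identified if each is below the other.
\end{cor}

\begin{proof}
Decidability follows from Theorem \ref{main}; for $\ll$, apply part (iii) to the family $(b-\delta)_+$.
Given $a\in C(X,\K)^+$, where $\K$ denotes the compact operators, and a rational $\eps>0$, choose a polynomial matrix $p$ with Gaussian rational coefficients such that $\|p^*p-(a-\eps)_+\|<\eps/2$.
Then
\[
(a-2\eps)_+\precsim(p^*p-\eps/2)_+\precsim(a-\eps)_+.
\]
Taking $\eps=4^{-k}$ exhibits $[a]$ as the supremum of a $\ll$-increasing sequence in $\Cu_{sa}(X)$.
The descriptions of the order and the addition follow from the definition of $\ll$ and the additivity of suprema.
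\end{proof}

\section{Undecidability over recursive subhomogeneous \texorpdfstring{C$^*$}{C*}-algebras}\label{sec-rsh}

A recursive subhomogeneous algebra \cite{Ph} is an iterated pull-back of algebras $C(X_l,\Mat_{n_l})$, each attached along its restriction to a closed subset $X_l^{(0)}\subseteq X_l$.
Its topological dimension is $\max_l\dim X_l$.
We call the decomposition \emph{semialgebraic} if the spaces $X_l$ and $X_l^{(0)}$ are semialgebraic and, on each part of a finite semialgebraic partition of $X_l^{(0)}$, the attaching map is a direct sum of evaluations along semialgebraic maps, up to a permutation of the basis.

The class of a line bundle in $K$-theory determines its first Chern class.
We shall attach circles of characters that erase this Chern class from $K_0$ but leave its square visible.
Deciding positivity will then require the solution of quadratic equations.

\begin{lemma}\label{bilinear}
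(cf.\ \cite[Lemma 2.1]{CKMVW})
Let $\Lambda\subseteq\Z$ be recursively enumerable.
There are a bilinear map $\beta\colon\Z^n\times\Z^n\to\Z^m$ and vectors $v,w\in\Z^m$ such that $k\in\Lambda$ if and only if $v+kw=\beta(s,t)$ for some $s,t\in\Z^n$.
\end{lemma}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, $\Lambda$ is the set of first coordinates of the integer solutions $(y_1,\dots,y_{n-1})$ of a system of polynomial equations with integer coefficients.
After introducing variables for monomials, we may assume that the degrees are at most $2$.
Replace $y_py_q$ by $s_pt_q$, $y_p$ by $s_pt_0$, and $1$ by $s_0t_0$.
Then add the equations
\[
s_0t_0=1,\qquad s_pt_0-s_0t_p=0\quad(1\leq p<n),\qquad s_1t_0=k.
\]
Up to a change of sign of $(s,t)$, a solution has $s=t=(1,y_1,\dots,y_{n-1})$, where $y$ solves the original system and $y_1=k$.
Conversely, each such $y$ gives a solution.
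\end{proof}

\begin{thm}\label{undecidable}
Let $\Lambda\subseteq\Z$ be recursively enumerable.
There is a unital C$^*$-algebra $A$, having a semialgebraic recursive subhomogeneous decomposition with topological dimension at most $4$ and matrix sizes at most $3$, such that the following hold.

(i) $K_0(A)$ is free of finite rank, and $\Lambda=\{k\in\Z\mid g+kh\in K_0(A)^+\}$ for some $g,h\in K_0(A)$.

(ii) There are semialgebraic projections $p$ and $q_k$ over $A$, with $q_k$ computable from $k$, such that $p\precsim q_k$ if and only if $k\in\Lambda$.

In particular, there is a single such algebra over which Cuntz comparison, and embedding of finitely generated projective Hilbert modules, are undecidable.
\end{thm}

\begin{proof}
Take $\beta$, $v$ and $w$ from Lemma \ref{bilinear}.

\emph{Step 1.}
We construct a space.
Let $D$ be a disjoint union of $n$ closed $2$-discs, so that $B=D/\partial D$ is a wedge of $n$ spheres.
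Realize $B$ and the quotient map semialgebraically.
Let $\mu_1,\dots,\mu_n$ and $\mu'_1,\dots,\mu'_n$ be the spheres in the two halves of $B\vee B$.
Attach $m$ cells of dimension $4$ to $B\vee B$, the $l$-th along the sum of Whitehead products $\sum_{p,q}\beta^l_{pq}[\mu_p,\mu'_q]$, where $\beta^l_{pq}$ are the coefficients of $\beta$.
Call the result $Z$.

These Whitehead products vanish when either half is collapsed, so the two collapsing maps extend to $f_1,f_2\colon Z\to B$.
Every element of $H^2(Z)$ is uniquely of the form $f_1^*s+f_2^*t$, with $s,t\in H^2(B)=\Z^n$.
With suitable orientations of the cells,
\[
f_1^*s\smile f_2^*t=\beta(s,t)\in H^4(Z)=\Z^m.
\]

Put $G=f_1^*\widetilde K^0(B)+f_2^*\widetilde K^0(B)$.
As $Z$ has only even cells, $K^1(Z)=0$, and $K^0(Z)$ is the direct sum of $\Z$, of $G$, and of the kernel of restriction to $B\vee B$.
The Chern character maps these summands isomorphically onto $H^0(Z;\Z)$, $H^2(Z;\Z)$ and $H^4(Z;\Z)$.
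So $K^0(Z)/G=\Z\oplus\Z^m$.
The line bundle with first Chern class $f_1^*s+f_2^*t$ has Chern character $(1+f_1^*s)(1+f_2^*t)$.
Therefore
\begin{equation}\label{lines}
\text{the classes of line bundles in $K^0(Z)/G$ are exactly the elements $(1,\beta(s,t))$.}
\end{equation}

Replace $Z$ by a homotopy equivalent finite simplicial complex of dimension at most $4$, and use simplicial approximation to make $f_1$ and $f_2$ semialgebraic.
Both maps are surjective, since they are injective on $H^2$.

\emph{Step 2.}
We construct the algebra.
Put $U_0=Z$, and $U_\nu=f_\nu^{-1}(D\setminus\partial D)$ for $\nu=1,2$.
Index the rows and columns of $\Mat_3$ by $0,1,2$, with matrix units $e_{\mu\nu}$, and let
\[
I=\{y\in C(Z,\Mat_3)\mid y_{\mu\nu}\text{ vanishes outside }U_\mu\cap U_\nu\text{ for all }\mu,\nu\}.
\]
This is a full hereditary subalgebra of $C(Z,\Mat_3)$, and $e_{00}Ie_{00}=C(Z)$.
Thus $K_*(I)=K^*(Z)$, and the classes of projections over $I$ are the classes of vector bundles.

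For $\varphi\in C(D)$ and $\nu=1,2$, let $\pi_\nu(\varphi)$ be the function equal to $(\varphi\circ f_\nu)e_{\nu\nu}$ on $U_\nu$ and to $0$ elsewhere.
It need not be continuous on $Z$, but it multiplies $I$ into itself.
Inside the bounded functions $Z\to\Mat_3$, define
\[
A=I+\pi_1(C(D))+\pi_2(C(D)).
\]
This is a C$^*$-algebra with unit $e_{00}+\pi_1(1)+\pi_2(1)$.
Since $f_\nu$ is surjective, $\pi_\nu(\varphi)$ lies in $I$ exactly when $\varphi|_{\partial D}=0$.
So there is an extension
\begin{equation}\label{extension}
0\to I\to A\to C(\partial D)\oplus C(\partial D)\to0.
\end{equation}

To decompose $A$, for $N\subseteq\{1,2\}$ let $Z_N$ be the set of points $z$ with $\{\nu\in\{1,2\}\mid z\in U_\nu\}=N$.
Let $X_N$ be the closure in $Z\times D^N$ of the graph of $(f_\nu)_{\nu\in N}$ over $Z_N$.
This is a compact semialgebraic set of dimension at most $4$.
The complement of the graph in it is the closed set $X_N^{(0)}$ of points having some coordinate in $\partial D$.
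The restriction of $y+\pi_1(\varphi_1)+\pi_2(\varphi_2)$ to $Z_N$ extends to the element
\[
(z,d)\mapsto y(z)+\sum_{\nu\in N}\varphi_\nu(d_\nu)e_{\nu\nu}
\]
of $C(X_N,\Mat_{1+|N|})$.
If $N'=\{\nu\in N\mid d_\nu\notin\partial D\}$, this value is the direct sum of the value at $(z,d|_{N'})\in X_{N'}$ and the scalars $\varphi_\nu(d_\nu)$ for $\nu\in N\setminus N'$.
Start with $C(\partial D)\oplus C(\partial D)$, and use this rule to attach the algebras $C(X_N,\Mat_{1+|N|})$ in order of increasing $|N|$.
The successive kernels $C_0(Z_N,\Mat_{1+|N|})$ are the subquotients of $I$ over the sets $Z_N$, so the iterated pull-back is $A$.

\emph{Step 3.}
We compute the order.
Each $\pi_\nu$ maps the extension
\[
0\to C_0(D\setminus\partial D)\to C(D)\to C(\partial D)\to0
\]
to \eqref{extension}.
The index map of this extension is onto $K_0(C_0(D\setminus\partial D))=\widetilde K^0(B)$, and the map from this group to $K_0(I)$ is $f_\nu^*$.
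By naturality, the index map of \eqref{extension} has image $G$.
Since $K_1(I)=0$, we obtain an exact sequence
\[
0\to\Z\oplus\Z^m\to K_0(A)\to\Z^{2n}\to0.
\]
In particular, $K_0(A)$ is free of finite rank.

If the class of a projection over $A$ lies in $\Z\oplus\Z^m$, then its image over $C(\partial D)\oplus C(\partial D)$ has rank zero.
So it is a projection over $I$, and it gives a vector bundle whose rank is the first coordinate of the class.
By \eqref{lines}, an element $(1,z)$ is positive in $K_0(A)$ if and only if $z$ is a value of $\beta$.
This proves (i), with $g=(1,v)$ and $h=(0,w)$.

For (ii), represent $v+kw$ by a simplicial cocycle.
Collapsing the $3$-skeleton, and using the values of the cocycle as degrees on the $4$-simplices, gives a semialgebraic map $Z\to S^4$.
Pull back the rank two Bott projection, suitably oriented.
We obtain a projection $r_k$ over $C(Z)\subseteq A$, computable from $k$, with class $(2,v+kw)$.
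By the cancellation theorem for recursive subhomogeneous algebras of finite topological dimension \cite[Section 4]{Ph}, there is $l$ such that projections over $A$ with the same class in $K_0(A)$ become equivalent after adding $l$ copies of the unit.
Put
\[
p=e_{00}\oplus1_A^{\oplus l},\qquad q_k=r_k\oplus1_A^{\oplus l}.
\]
Then $p$ is equivalent to a subprojection of $q_k$ if and only if $[q_k]-[p]=g+kh$ is positive.
For projections, this relation is the same as Cuntz comparison, and the same as embedding of the associated modules.
The last assertion follows by taking $\Lambda$ not recursive.
\end{proof}

\section{Further remarks and examples}\label{sec-remarks}

\subsection{Countably generated modules}
Theorem \ref{euler} (i) determines the order on the entire Cuntz semigroup in dimension $4$, with no restriction on the fibres.
For $a\in C_0(X,\K)^+$, let $a_n$ be its upper left $n\times n$ corner, regarded as a function on the one-point compactification of $X$.

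\begin{cor}
Let $X$ be a second countable locally compact Hausdorff space with $\dim X\leq4$, and let $a,b\in C_0(X,\K)^+$.
Then $a\precsim b$ if and only if, for all $m$ and all $\eps>0$, there is $n\geq m$ such that $e_\eps(a_m\oplus0_{n-m},b_n)=0$.
\end{cor}

\begin{proof}
Passing to the compactification changes neither the bound on the dimension nor the relation $\precsim$.
If $1_m$ is the unit of $\Mat_m\subseteq\K$, then $a_m\sim a^{1/2}1_ma^{1/2}$, and the latter elements increase to $a$ in norm.
So $[a]$ is the supremum of the increasing sequence $([a_m])$, and likewise for $b$.
Hence $a\precsim b$ if and only if each $(a_m-\eps)_+$ is Cuntz below some $b_n$.
By the proof of Lemma \ref{cuntz-section}, this holds if and only if, for all $m$ and $\eps$, the pair $(b_n,(\eps-a_m\oplus0_{n-m})_+)$ has a section for some $n\geq m$.
Apply the last assertion of Theorem \ref{euler}.
\end{proof}

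\subsection{The spheres of dimensions 4 and 5}
The first example shows that the Euler class sees the gluing between the pieces of constant dimension.

\begin{example}
Consider the modules over $S^4$ from \cite[Section 6.1]{RT}.
Here $b$ has rank $1$ on a closed hemisphere and rank $2$ on its complement, and the two pieces are clutched by a map $S^3\to S^3$ of degree $m$.
Let $a$ be a constant projection of rank one, and let $\eps\leq1$.
Then $W\setminus W_\infty$ is the union of the kernels of $b$.
Its part over the closed hemisphere has compactly supported cohomology only in degree $2n-2$, so
\[
\check H^{2n}(W,W_\infty)\cong H^{2n}_c(\R^4\times\C^{n-2})=\Z.
\]
A nonvanishing element of $M_b$ over a slightly larger closed disc gives a null-homotopy of $\theta$ there.
As in the proof of Lemma \ref{fibres}, $e_\eps(a,b)$ is then the relative Euler class of $\ran b$ over the complementary disc, which is $\pm m$.
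The restrictions of $M_b$ to the two hemispheres, on the other hand, do not depend on $m$.
\end{example}

\begin{example}
Since $\pi_4U(2)=\Z/2$, there is a nontrivial projection $b$ of rank $2$ over $S^5$.
Let $a$ again be constant of rank one.
All line bundles over $S^5$ are trivial, so $a\not\precsim b$.
Yet $e_\eps(a,b)$ lies in $H^4(S^5)=0$ for $\eps\leq1$, and vanishes trivially for $\eps>1$.
Thus, in Theorem \ref{euler} (i), the number $4$ cannot be replaced by $5$, nor can $(\dim X-2)/2$ be replaced by $(\dim X-3)/2$.
Part (ii) of that theorem does apply, and shows that the stable Euler class is nonzero.
\end{example}

\end{document}
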